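# Beyond the Fluid Barrier for Network Revenue Management

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the network revenue management problem, a seller with limited resources faces a sequence of requests, drawn independently from known distributions that may vary over time. Each request asks for a bundle of at most $k$ resources and must be answered on arrival. The goal is to maximize the expected revenue. The best known polynomial time policies approximate the optimal online policy within a factor of $k+1$ [12, 4]. Whenever $k$ is a prime power, no analysis against the fluid relaxation can improve this factor [11]. For deterministic requests, in contrast, the problem is weighted $k$-Set Packing, whose approximation threshold was recently shown to be $(\frac14+o(1))k$ [5, 6].

We close this gap asymptotically. For every $\gamma>0$ and all sufficiently large $k$, we give a randomized polynomial time policy with approximation ratio $(\frac14+\gamma)k$. It allows arbitrary capacities, revenues and arrival probabilities, and it also applies to online combinatorial auctions with bundles of size at most $k$. The constant $\frac14$ is optimal unless $NP\subseteq BPP$.

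## 1 Introduction

An instance of the *$k$-bounded allocation problem* has a set of resources with integer capacities, and periods $1,\dots,T$. In period $t$, a *type* $\theta$ from a finite set $\Theta_t$ arrives with known probability $p_\theta>0$, independently of the other periods. Each type comes with an explicit, possibly empty list $V_\theta$ of *options*. An option $e$ consists of a set of at most $k$ resources and a weight $w_e>0$. All numbers are rational.

After seeing the type, a *policy* may irrevocably accept one of its options. This consumes one unit of each resource of the option, and capacities may not be exceeded. We denote by $\mathrm{OPT}$ the maximum expected weight accepted by any policy. A policy has approximation ratio $\varrho$ if it accepts an expected weight of at least $\mathrm{OPT}/\varrho$.

With at most one option per type, this is the classical accept/reject model of network revenue management. Longer lists capture online combinatorial auctions in which buyers have arbitrary valuations on bundles of size at most $k$.

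The optimal policy is described by a dynamic program with exponentially many states. Ma, Rusmevichientong, Sumida and Topaloglu [12] obtained a ratio of $k+1$ for network revenue management by approximating its value function. Correa, Cristi, Fielbaum, Pollner and Weinberg [4] reached the same ratio for auctions by means of item prices.

The factor $k+1$ is attainable even against the *fluid relaxation*, which imposes the capacities only in expectation. Ma, MacRury and Zhang [11] improved it in special cases, such as single-minded buyers, $k$-partite instances and random arrival order. For the general problem, they showed that $k+1$ is tight against the fluid relaxation for every prime power $k$. A better ratio therefore requires a sharper bound on $\mathrm{OPT}$. Such bounds have led to so-called philosopher inequalities for matchings [14, 3] and for submodular buyers [15]. To our knowledge, $k+1$ has remained the best ratio for general bundles of size $k$.

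If every period has a single type with a single option, we recover weighted $k$-Set Packing. For this problem, Hajiaghayi and Mittal [5] and Hu, Ma, Wu, Zhang and Chen [6] recently proved that $(\frac14+o(1))k$ is the best ratio achievable in polynomial time. Their algorithms commit to several sets at once, in an order of their own choosing. A policy can do neither, and a set that it plans to use may have only a tiny chance of arriving. We show that these restrictions do not affect the leading constant.

**Theorem 1.** *For every $\gamma>0$, there is $k_0$ such that for every fixed $k\ge k_0$, the $k$-bounded allocation problem admits a randomized polynomial time policy with approximation ratio $(\frac14+\gamma)k$.*

By [5, Theorem 1.3], for every $\gamma>0$ and all large $k$, approximating unweighted $k$-Dimensional Matching within $k/(4+\gamma)$ is $NP$-hard under randomized reductions. On a deterministic instance, we can run a policy repeatedly and output the best packing found. Hence $\frac14$ cannot be replaced by a smaller constant in Theorem 1 unless $NP\subseteq BPP$, even in the accept/reject model.

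Our policy first samples a *plan* for the whole horizon by rounding a linear program. In each period, it resamples the future part of the plan. This preserves the distribution of the plan, and it almost always makes the option planned for the current period one that has actually arrived. The main work is to design a rounding that attains the constant $\frac14$ and is stable enough to be resampled in this way.

## 2 Preliminaries

### 2.1 Conflicts and packings

We may assume that all capacities are at most $T$. Replace each resource by copies of capacity one, and each option by its at most $T^k$ variants on these copies. This does not change $\mathrm{OPT}$, and policies translate back. Next, add a new unit resource for each period and include it in all options of that period. Every option now uses at most $d:=k+1$ resources.

We regard the sets $\Theta_t$, and likewise the lists $V_\theta$, as disjoint, and write $V$ for the set of all options. Two options *conflict* if they share a resource. Let $N^*(e)$ be the set of options conflicting with $e$, including $e$ itself. A *packing* is a set in which no two distinct options conflict. It contains at most one option per period, and at most $d$ options from any $N^*(e)$. For a packing $S$, let $S_{<t}$ be its part in the periods before $t$.

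For a parameter $\Gamma\ge1$, put
$$N(e):=\{f\in N^*(e):\ \Gamma^{-1}\le w_f/w_e\le\Gamma\}.$$
Both neighborhood relations are symmetric, and we extend them to sets by taking unions. For $z\in\mathbb R^V$ and $B\subseteq V$, we write $z(B):=\sum_{e\in B}z_e$ and $wz(B):=\sum_{e\in B}w_ez_e$. The vector $z|_B$ agrees with $z$ on $B$ and is zero elsewhere.

### 2.2 A quadratic potential

We use the potential of Hajiaghayi and Mittal [5] without its penalty term. It is a weighted form of the Motzkin–Straus functional [13]. Define
$$\langle z,x\rangle:=\sum_{e\in V}\sum_{f\in N(e)}\frac{w_e+w_f}{2}z_ex_f,\qquad \Phi(z):=wz(V)-\tfrac12\langle z,z\rangle .$$
The *load* of an option $e$ and the *cost* of a set $B$ are
$$\lambda_e(z):=\frac12\Big(z(N(e))+\frac{wz(N(e))}{w_e}\Big),\qquad D_z(B):=\langle z|_B,z|_B\rangle=\sum_{f\in B}\ \sum_{f'\in B\cap N(f)}w_fz_fz_{f'} .$$
Since $\langle z,x\rangle=\sum_e w_ex_e\lambda_e(z)$, we have
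$$\Phi(z+x)=\Phi(z)+\sum_e w_ex_e(1-\lambda_e(z))-\tfrac12\langle x,x\rangle. \tag{1}$$

Fix $\epsilon\le\frac1{100}$ with $\frac1\epsilon\in\mathbb N$. Throughout, $O(\cdot)$ hides absolute constants only. We call $z\ge0$ *balanced* if $\lambda_e(z)\le1+\epsilon$ whenever $z_e>0$. For balanced $z$,
$$z(N(e))\le2+2\epsilon\ \text{ if } z_e>0,\qquad D_z(B)\le\langle z|_B,z\rangle\le(1+\epsilon)\,wz(B). \tag{2}$$

## 3 Outline of our contribution and the main ideas

### 3.1 Where the constant comes from

Our relaxation yields a vector $\mu$ of weight $W\ge \mathrm{OPT}/d$ with $\Phi(\mu)\ge W/2$. As in [5], we repeatedly select options and delete their neighborhoods from a fractional solution. If each unit of selected weight lowers $\Phi$ by about $\frac18$, we collect a weight of about $4W$.

For intuition, take unit weights and load one. Suppose that $N(e)$ splits into two unrelated clusters of mass $\frac12$, inside each of which almost all pairs conflict. Deleting a cluster lowers $\Phi$ by $\frac18$. If we select many compatible options that share one cluster, each of them pays only for its other cluster.

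We show that this is the worst case for *every* option and for *arbitrary* weights. The role of the shared cluster is played by $N(f)\cup N(f')$ for a suitable conflicting pair $f,f'\in N(e)$. As the bound holds for each option separately, we need not search for a cheap move. All options can be treated in parallel, in a constant number of rounds.

### 3.2 From a plan to a policy

The plan consists of many small packings, each held by an *agent*. In each period, every agent redraws its future, conditioned on its own past and on all other agents. This extends the simulate-then-replace scheme of Aminian, Niazadeh and Nuti [1], who resample one element at a time from a distribution over feasible sets.

The redrawing can be coupled with the real arrival provided that it asks for each type $\theta$ with probability at most $p_\theta$. Our relaxation ensures that an agent in isolation asks for $\theta$ with probability at most a constant times $p_\theta/d$. Our rounding ensures that conditioning on the other agents typically changes this probability by a factor independent of $d$. For large $d$, there is room for this factor.

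Section 4 describes the policy, and Section 5 analyzes it. Section 6 discusses small values of $k$. The proofs of three lemmas are given in the appendix.

## 4 Our policy

The following constants depend only on $\epsilon$. Let
$$R:=4\epsilon^{-2},\qquad K:=\lceil(1+3\epsilon)^R\rceil,\qquad \Gamma:=K^2\epsilon^{-3},$$
and let $\beta$ be the least integer with $2\Gamma K^2(1+\epsilon)^{-\beta}\le\epsilon$. Further, put
$$q_j:=\frac{\epsilon^{2j}}{K(1+\Gamma K)^\beta}\ \ (1\le j\le \tfrac1\epsilon),\qquad q:=q_{1/\epsilon},\qquad L:=\Big\lceil\frac1{\epsilon q}\Big\rceil,\qquad \kappa:=\frac{\epsilon q^2}{R^2}.$$
We assume $d\ge L$.

### 4.1 The relaxation

A *center* $c$ has a *range* $U_c$ and a *core* $H_c$. There are two kinds of centers.

- Every ordered pair $c=(f,f')$ with $f'\in N(f)$ is a center, with $U_c:=N(f)\cap N(f')$ and $H_c:=N(f)\cup N(f')$.
- Every option $e$ has a *trivial* center $c$, with $U_c:=\{e\}$ and $H_c:=\emptyset$.

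The variables of our linear program are a vector $\mu\in\mathbb R^V_{\ge0}$ and, for each center $c$, a probability distribution $\rho_c$ on the packings $S\subseteq U_c$ with $|S|\le2L$. We maximize $w\mu(V)$ subject to
$$\mu(N^*(e))\le1,\qquad \mu(V_\theta)\le p_\theta/d, \tag{3}$$
$$\rho_c(e\in S)=L\mu_e\quad\text{if } e\in U_c, \tag{4}$$
$$\rho_c(S_{<t}=P,\ S\cap V_\theta\ne\emptyset)\le\frac{2L}{d}\,p_\theta\,\rho_c(S_{<t}=P). \tag{5}$$
The constraints range over all options $e$, centers $c$, periods $t$, types $\theta\in\Theta_t$ and packings $P$ with $|P|\le 2L$.

Local distributions with common marginals appear in [5, 6], and the sampling of positions in the next proof follows [6]. Constraint (5) says that a policy cannot foresee the next type. It is a conditional version of a constraint known from online matching [16, 14].

**Lemma 2.** *The optimum value of the linear program is at least $\mathrm{OPT}/d$.*

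*Proof.* Let $\mu_e$ be $1/d$ times the probability that an optimal policy accepts $e$. Then (3) holds.

Fix a center $c$. The policy accepts at most $d$ options from $U_c$. Independently of everything else, choose a uniformly random set $I\subseteq\{1,\dots,2d\}$ of size $2L$. Let $S$ contain the $i$-th option accepted from $U_c$ if and only if $i\in I$, and let $\rho_c$ be the law of $S$. Each position lies in $I$ with probability $L/d$, which gives (4).

For (5), condition on the run before period $t$, in which $i\le d$ options were accepted from $U_c$, and on $I\cap\{1,\dots,i\}$. This determines $S_{<t}$. The event $S\cap V_\theta\neq\emptyset$ requires that $\theta$ arrives and that $i+1\in I$. These two events are conditionally independent. Their probabilities are $p_\theta$ and at most $2L/(2d-i)\le2L/d$, respectively. ∎

From now on, fix an optimum solution and let $W:=w\mu(V)$. Exchanging the order of summation and using (3) gives
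$$\sum_e\mu_e\,wz(N^*(e))\le wz(V)\quad\text{for all } z\ge0. \tag{6}$$
By (3), we also have $\langle\mu,\mu\rangle\le W$, so $\Phi(\mu)\ge W/2$.

Define the *mass* of a center by $\nu_{(f,f')}:=\mu_f\mu_{f'}$, and by $\nu_c:=1$ if $c$ is trivial. Let $\mathcal C(e):=\{c:e\in U_c\}$. By (3), the total mass of $\mathcal C(e)$ lies in $[1,2]$.

### 4.2 Sampling a plan

Our fractional solutions have the form $z=g\mu$, meaning $z_e=g(e)\mu_e$, where $g:V\to[0,K]$.

**Trimming.** The operation $\mathrm{Trim}(g)$ repeats the following step $\Gamma$ times, simultaneously for all $e$:
$$g(e)\leftarrow\max\Big\{0,\ g(e)-\frac K\Gamma\cdot\mathrm{clip}\Big(\frac{\lambda_e(g\mu)-1}{\epsilon}\Big)\Big\}.$$
Here, $\mathrm{clip}(x):=\min\{1,\max\{0,x\}\}$.

**Choosing centers.** Given $z=g\mu$, the *score* of $c=(f,f')\in\mathcal C(e)$ is
$$s_e(c):=\frac12\Big(z(N(e)\cap N(f))+\frac{wz(N(e)\cap N(f'))}{w_e}\Big).$$
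The trivial center has score $0$. Note that $0\le s_e(c)\le\lambda_e(z)\le\Gamma K$. Put
$$\sigma_e(c):=\frac{(1+s_e(c))^\beta}{Z_e},\qquad Z_e:=\sum_{c'\in\mathcal C(e)}\nu_{c'}(1+s_e(c'))^\beta .$$
Then
$$\sum_{c\in\mathcal C(e)}\nu_c\sigma_e(c)=1,\qquad \tfrac12(1+\Gamma K)^{-\beta}\le\sigma_e(c)\le(1+\Gamma K)^\beta. \tag{7}$$

**Agents and plans.** There is an *agent* $a=(r,c,j)$ for every *round* $r\in\{1,\dots,R\}$, every center $c$ and every $j\in\{1,\dots,\frac1\epsilon\}$. Its distribution $\rho_a$ draws from $\rho_c$ with probability
$$\alpha_a:=\frac{\epsilon^2\nu_c}{Lq_j}\le1,$$
and returns $\emptyset$ otherwise. Note that $\rho_a$ also satisfies (5).

A *plan* $X$ assigns to each agent $a$ a *pool* $S_a$ in the support of $\rho_a$. It also assigns two bits to each *entry* $(a,e)$ with $e\in S_a$. They say whether the entry is *marked* and whether it is *kept*. Entries inherit weights and conflicts from their options. We write $X_a$ for the pool of $a$ together with its bits, and $X_{-a}$ and $S_{-a}$ for the corresponding data of the other agents.

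> **Algorithm 1: SamplePlan**
>
> 1. Draw the pools $S_a\sim\rho_a$ independently, and set $g_1:=\mathrm{Trim}(\mathbf 1)$.
> 2. For $r=1,\dots,R$:
>    - Compute $\sigma$ from $z^r:=g_r\mu$.
>    - Independently mark each entry $(a,e)$ with $a=(r,c,j)$ with probability $q_j\,(g_r(e)+\epsilon^2)\,\sigma_e(c)$.
>    - Let $B_r$ be the union of $N(e)$ over the entries $(a,e)$ marked in this round.
>    - Set $g_{r+1}:=\mathrm{Trim}\big((1+3\epsilon)\,g_r\mathbf 1_{V\setminus B_r}\big)$.
> 3. Call a marked entry $(a,e)$ *clean* if no marked entry $(b,f)$ with $b\ne a$ satisfies either of the following:
>    - (i) $f\in N(e)$, and the round of $b$ is at most the round of $a$;
>    - (ii) $f\in N^*(e)$ and $w_f>\Gamma w_e$.
> 4. Independently keep each clean entry with probability $1-\kappa$, and each other entry with probability $\kappa$.

Drawing candidates independently of the fractional state is also done in [5], there for matchoids. Scaling up surviving options is in the spirit of the reweighting of Martinsson and Steiner [10]. The terms $\epsilon^2$ and $\kappa$ ensure that no decision is ever certain.

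We always have $g_r\le(1+3\epsilon)^{r-1}\le K$. By (7), all marking probabilities lie between a positive constant depending only on $\epsilon$, and $\frac12$. Moreover, (4) yields
$$\sum_a\Pr[e\in S_a]\le\frac Rq\,\mu_e. \tag{8}$$

Let $\pi$ be the law of the output. Let $\hat\rho_a$ be the law of a pool drawn from $\rho_a$ and equipped with independent uniform bits. Then
$$\pi(X)=F(X)\prod_a\hat\rho_a(X_a).$$
Here $F(X)>0$ is the product, over all bits of $X$, of twice the probability with which Algorithm 1 chooses that bit, given the pools and the bits of the earlier steps.

### 4.3 Following the plan online

Let $A:=\lfloor d^{1/3}\rfloor$. The policy starts from $X\sim\pi$. Consider period $t$. The *past* of an agent consists of its entries before period $t$, with their bits. For $\theta\in\Theta_t$, let
$$h_a(\theta):=\rho_a\big(S\cap V_\theta\ne\emptyset\ \big|\ S_{<t}=(S_a)_{<t}\big).$$
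We call $\theta$ *open* if $A\sum_ah_a(\theta)\le p_\theta$. These notions depend only on the pasts, which will not be modified.

**Tickets.** Fix an order of the agents. Consider independent *tickets* $\tau_a$, where $\tau_a$ equals each open type $\theta$ with probability $Ah_a(\theta)$ and is blank otherwise. Let $p'_\theta$ be the probability that the first non-blank ticket equals $\theta$. By the union bound, $p'_\theta\le p_\theta$.

**Redrawing an agent.** Let $\hat\rho_a^{\,t}$ be $\hat\rho_a$ conditioned on the past of $a$. For $\xi$ in its support, define
$$\bar F_a(\xi):=\frac{F(\xi,X_{-a})}{\mathbb E_{\xi'\sim\hat\rho_a^{\,t}}F(\xi',X_{-a})},\qquad G_a(\xi):=\bar F_a(\xi)\,\hat\rho_a^{\,t}(\xi).$$
Thus $G_a$ is the law of $X_a$ under $\pi$, given $X_{-a}$ and the past of $a$.

For $\theta\in\Theta_t$, call $\xi$ *$\theta$-tame* if its pool meets $V_\theta$, the type $\theta$ is open, and $\bar F_a(\xi)\le A$. This holds for at most one $\theta$, and we call $\xi$ *tame* if it holds for one. By definition,
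$$G_a(\{\xi:\xi\text{ is $\theta$-tame}\})\le Ah_a(\theta). \tag{9}$$

> **Algorithm 2: Period $t$, with arriving type $\theta^*$**
>
> 1. With probability $p'_{\theta^*}/p_{\theta^*}$, draw the tickets conditioned on the first non-blank one being $\theta^*$. Otherwise, let all tickets be blank.
> 2. For each agent $a$ in turn, using the current plan:
>    - If $\tau_a=\theta$, choose each $\theta$-tame $\xi$ with probability $G_a(\xi)/(Ah_a(\theta))$, and nothing with the remaining probability.
>    - If $\tau_a$ is blank or nothing was chosen, draw $\xi$ from $G_a$ conditioned on not being tame.
>    - Replace $X_a$ by $\xi$.
> 3. If some kept entry has an option in $V_{\theta^*}$ that conflicts with no previously accepted option, accept one such option.

### 4.4 Correctness and running time

**Proposition 3.** *The policy accepts a packing. After every update of an agent, the plan has law $\pi$.*

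*Proof.* The first claim is immediate from step 3. For the second, note that $\theta^*$ is independent of the plan at the start of the period. Given this plan, step 1 makes $\theta$ the first non-blank ticket with probability $p'_\theta$. So the tickets have exactly their product law.

Consequently, given this plan, $\tau_a$ is independent of the updates of the earlier agents. By (9), step 2 is well-defined. It chooses each tame $\xi$ with probability $G_a(\xi)$, and hence each other $\xi$ with probability $G_a(\xi)$ as well. Resampling from a conditional law of $\pi$ preserves $\pi$. ∎

**Lemma 4.** *For fixed $k$ and $\epsilon$, the policy runs in polynomial time.*

*Proof.* The linear program has polynomial size because $L$ is constant. There are polynomially many agents, and each has at most $(4|V|+1)^{2L}$ possible states. Evaluating $F$ takes a constant number of layers of polynomially many rational sums, products, quotients and comparisons. All numbers therefore have polynomial length, and $G_a$ can be computed by enumeration. To draw the conditioned tickets, first draw the identity of the first non-blank agent, and then draw the later tickets independently. ∎

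As usual, we allow coins with rational biases. Simulating them by fair coins, and rejecting all further requests if a simulation takes too long, incurs an exponentially small error.

## 5 Analysis of the approximation ratio

Theorem 1 will follow from the next statement.

**Theorem 5.** *There is a constant $C$, depending only on $\epsilon$, such that for $d\ge L$ the policy accepts an expected weight of at least*
$$\Big(4-O(\epsilon)-O\Big(\frac{C^2}{\log d}\Big)\Big)W.$$

Call an entry *safe* if it is kept and conflicts with no other kept entry. We first show that the safe entries weigh about $4W$. We then show that almost all of them really arrive.

### 5.1 Cheap deletions imply a heavy plan

**Lemma 6.** *Let $g:V\to[0,K]$ and $g'=\mathrm{Trim}(g)$. Then $g'\mu$ is balanced, and $\Phi(g'\mu)\ge\Phi(g\mu)-\epsilon^3W/2$.*

*Proof.* Loads never increase during trimming. If $g'(e)>0$ and the final load of $e$ exceeds $1+\epsilon$, then $g(e)$ was lowered by $K/\Gamma$ in each of the $\Gamma$ steps. This is impossible.

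In one step, $g\mu$ changes by a vector $x$ with $-\frac K\Gamma\mu\le x\le0$ that is supported on options of load above one. By (1), the potential drops by at most $\frac12(K/\Gamma)^2\langle\mu,\mu\rangle$. The total drop is at most $K^2W/(2\Gamma)=\epsilon^3W/2$. ∎

Fix a round $r$, condition on the pools and marks of the earlier rounds, and write $g=g_r$ and $z=z^r$. The agents of round $r$ then act independently. By (4) and (7),
$$\sum_{a=(r,c,j)}\Pr[(a,e)\text{ is a marked entry}]=\epsilon\,(g(e)+\epsilon^2)\,\mu_e. \tag{10}$$
So the expected number of entries marked in $N(f)$ in this round is $\epsilon y_f$, where by (2) and (3),
$$y_f:=\sum_{e\in N(f)}(g(e)+\epsilon^2)\mu_e\le2.1\quad\text{whenever } z_f>0. \tag{11}$$

**Lemma 7.** *Under this conditioning, $\mathbb E\,D_z(B_r)\le(\frac\epsilon4+O(\epsilon^2))\,wz(V)$.*

The proof is given in Appendix A.

**Lemma 8.** *Under $\pi$, the safe entries have expected weight at least $(4-O(\epsilon))W$.*

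*Proof.* In round $r$, before trimming, $z$ changes by
$$x=3\epsilon z-(1+3\epsilon)z|_{B_r}.$$
If $z_e>0$, then $\Pr[e\in B_r]\le2.1\epsilon$ by (11), so $0\le\mathbb Ex_e\le3\epsilon z_e$. As $z$ is balanced, the linear term in (1) has expectation at least $-3\epsilon^2wz(V)$. The form $\langle\cdot,\cdot\rangle$ has non-negative coefficients, and so
$$\langle x,x\rangle\le9\epsilon^2\langle z,z\rangle+(1+3\epsilon)^2D_z(B_r).$$
Let $Y_r:=\mathbb E\,wz^r(V)$. Combining (2), Lemma 6 and Lemma 7 gives
$$\mathbb E\,\Phi(z^{r+1})\ge\mathbb E\,\Phi(z^r)-\Big(\frac18+O(\epsilon)\Big)\epsilon Y_r-\frac{\epsilon^3W}{2}.$$

We claim that $Y:=\epsilon\sum_{r=1}^RY_r\ge(4-O(\epsilon))W$. If $Y_r\ge\epsilon W$ for all $r$, then $Y\ge\epsilon^2RW=4W$. Otherwise, some $r\le R$ satisfies
$$\epsilon W>Y_r\ge\mathbb E\,\Phi(z^r)\ge\frac W2-\frac{R\epsilon^3W}2-\Big(\frac18+O(\epsilon)\Big)Y.$$
Since $R\epsilon^3=4\epsilon$, the claim follows.

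Next, we pass to clean entries. Consider the entries $(a,e)$ that are marked in a round $r$ with $z^r_e>0$. By (10), their expected weight is at least $Y$. No entry in $N(e)$ was marked in an earlier round, as this would have set $g(e)$ to zero for good. By (11) and independence, another agent of round $r$ marks an entry in $N(e)$ with probability at most $2.1\epsilon$. So an expected weight of at least $(1-2.1\epsilon)Y$ is unaffected by (i).

For (ii), fix options $e,f$ and two rounds, possibly equal. Consider the pairs of distinct agents from these rounds that mark $e$ and $f$, respectively. Their expected number is at most $(2\epsilon K)^2\mu_e\mu_f$. This follows from (10), using conditional independence for equal rounds and successive conditioning otherwise. By (3), the expected weight lost through (ii) is therefore at most
$$(2\epsilon KR)^2\sum_f\sum_{e\in N^*(f)}\frac{w_f}{\Gamma}\mu_e\mu_f\le\frac{64K^2}{\epsilon^2\Gamma}W=64\epsilon W.$$
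Thus the clean entries have expected weight at least $(4-O(\epsilon))W$.

No two clean entries conflict. For entries of the same agent, this holds because pools are packings. For different agents, it follows from (i) and (ii). Hence, given the pools and marks, a clean entry that conflicts with $m$ other entries fails to be safe with probability at most $\kappa(1+m)$. By (3), (8) and the independence of the pools, the resulting loss is at most
$$\kappa\big(R/q+(R/q)^2\big)W\le2\epsilon W.\qquad∎$$

### 5.2 A stable plan can be followed online

The next lemma says that a single agent has bounded influence on the likelihood of a plan. Its proof is in Appendix B.

**Lemma 9.** *There are a constant $C\ge\max\{2L,R/q\}$, depending only on $\epsilon$, and non-negative functions $\Lambda_a$ of the pools with the following properties. For every plan $X$ and every agent $a$,*
$$|\ln F(X)-\ln F(\emptyset,X_{-a})|\le\Lambda_a(S_a,S_{-a}).$$
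*Moreover, for every fixed $S$ in the support of $\rho_a$, we have $\mathbb E\,\Lambda_a(S,S_{-a})\le C$ when the other pools are drawn independently from their distributions.*

Entries of period $t$ do not change after that period. Call an entry $(a,e)$ of the final plan *missed* if the type whose list contains $e$ did not arrive.

**Lemma 10.** *For every agent $a$ and every option $e$,*
$$\Pr[(a,e)\text{ is a missed entry}]\le\Big(\frac{2AC}d+\frac{2C}{\ln A}+\frac{A^2C}d\Big)\rho_a(e\in S).$$

This is proved in Appendix C. We can now derive our main results.

*Proof of Theorem 5.* By Proposition 3, the final plan has law $\pi$. Every accepted option belongs to a kept entry of the final plan.

Consider a safe entry that is not missed. It is the only kept entry of its period, and it conflicts with no option accepted earlier. So its option is accepted. By Lemma 10, (8) and the choice of $A$, the missed entries have expected weight $O(C/\log d)\cdot CW$. Subtracting this from the bound of Lemma 8 proves the theorem. ∎

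*Proof of Theorem 1.* By Lemma 2, $W\ge\mathrm{OPT}/(k+1)$. Choose $\epsilon$ small in terms of $\gamma$. Then choose $k_0\ge L$ so large that $C^2/\log k_0\le\epsilon$. For $k\ge k_0$, Theorem 5 gives an expected weight of at least $(4-O(\epsilon))\,\mathrm{OPT}/k$. Lemma 4 bounds the running time. ∎

## 6 Small values of $k$

Our result is asymptotic. The constants $K$ and $\Gamma$ are exponential in $O(1/\epsilon)$, the constant $C$ is doubly exponential, and $k_0$ is triply exponential. We obtain no improvement over $k+1$ for the small bundle sizes that occur in airline networks, for example.

We use that $k$ is large in two places. The pools must be large enough to share the cost of a core. In addition, the gap between $p_\theta/d$ and $p_\theta$ must absorb the effect of conditioning. For small $k$, both steps would need a different argument.

## 7 Conclusion

Unless $NP\subseteq BPP$, the best polynomial time approximation ratio for network revenue management, and for online auctions with bundles of size at most $k$, is $(\frac14+o(1))k$. To first order, approximating the optimal policy is thus no harder than approximating the deterministic problem.

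Our benchmark is the optimal online policy, and constraint (5) depends on this. We make no claim against the offline optimum. It would be interesting to treat correlated arrivals, as well as models in which the customer chooses from an offered assortment.

## Appendix A. Proof of Lemma 7

Throughout, $z=g\mu$ is balanced and $g\le K$. We first bound the cost of the part of a neighborhood that lies outside the chosen core.

**Lemma 11.** *If $z_e>0$, then*
$$\sum_{c\in\mathcal C(e)}\nu_c\sigma_e(c)\,D_z(N(e)\setminus H_c)\le\Big(\frac14+4\epsilon\Big)w_e.$$

*Proof.* Let $\bar s:=\sum_c\nu_c\sigma_e(c)s_e(c)$, so that $\bar s\le\lambda_e(z)\le1+\epsilon$. Draw $c\in\mathcal C(e)$ with probability proportional to $\nu_c$, and put $\zeta:=1+s_e(c)$. The total mass of $\mathcal C(e)$ is at most $2$, so the power mean inequality gives
$$1+\bar s=\frac{\mathbb E\zeta^{\beta+1}}{\mathbb E\zeta^\beta}\ge(\mathbb E\zeta^\beta)^{1/\beta}\ge(Z_e/2)^{1/\beta}.$$
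Let $s^*:=(1+\epsilon)(1+\bar s)-1\le\bar s+3\epsilon$. The centers of score above $s^*$ have total mass at most
$$Z_e(1+s^*)^{-\beta}\le2(1+\epsilon)^{-\beta}.$$

We claim that every $B\subseteq N(e)$ satisfies
$$D_z(B)/w_e\le s^*\lambda_e(z|_B)+\epsilon. \tag{12}$$
Each pair $(f,f')$ in the sum defining $D_z(B)$ is a center in $\mathcal C(e)$. Its term $w_fz_fz_{f'}/w_e$ is at most $\Gamma K^2\nu_{(f,f')}$. By the choice of $\beta$, the pairs of score above $s^*$ contribute at most $\epsilon$ in total.

For a remaining pair with $z_fz_{f'}>0$, write
$$u(f):=z(N(e)\cap N(f)),\qquad v(f'):=wz(N(e)\cap N(f'))/w_e.$$
Both numbers are positive, and their sum is at most $2s^*$. Hence
$$1\le\frac{s^*}2\Big(\frac1{u(f)}+\frac1{v(f')}\Big).$$
Multiply this by $w_fz_fz_{f'}/w_e$ and sum over these pairs. For fixed $f$, the values $z_{f'}$ sum to at most $u(f)$. For fixed $f'$, the values $w_fz_f/w_e$ sum to at most $v(f')$. So these pairs contribute at most
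$$\frac{s^*}2\Big(\frac{wz(B)}{w_e}+z(B)\Big)=s^*\lambda_e(z|_B),$$
which proves (12).

By the definitions of core and score, $\lambda_e(z|_{N(e)\setminus H_c})\le1+\epsilon-s_e(c)$ for all $c\in\mathcal C(e)$. Apply (12) to $B=N(e)\setminus H_c$ and average over $c$ with the weights $\nu_c\sigma_e(c)$. The result is at most
$$(\bar s+3\epsilon)(1+\epsilon-\bar s)+\epsilon\le\frac{(1+4\epsilon)^2}4+\epsilon\le\frac14+4\epsilon.\qquad∎$$

*Proof of Lemma 7.* All sums over $a$ range over the agents of round $r$. Let $B_a$ be the union of $N(e)$ over the marked entries $(a,e)$, so that $B_r=\bigcup_aB_a$. If $z_f,z_{f'}>0$, then independence and (11) give
$$\Pr[f,f'\in B_r]\le\sum_a\Pr[f,f'\in B_a]+(2.1\epsilon)^2.$$
By (2), it follows that
$$\mathbb E\,D_z(B_r)\le\sum_a\mathbb E\,D_z(B_a)+O(\epsilon^2)\,wz(V). \tag{13}$$

For a center $c$ and a packing $S\subseteq U_c$, put
$$n_{c,S}(f):=\sum_{e\in S\cap N(f)}(g(e)+\epsilon^2)\sigma_e(c).$$
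By (4) and (7),
$$\sum_c\frac{\nu_c}L\,\mathbb E_{S\sim\rho_c}\,n_{c,S}(f)=y_f. \tag{14}$$

Fix $a=(r,c,j)$ and condition on $S_a=S$. Write $n=n_{c,S}$. The agent marks $q_jn(f)$ entries in $N(f)$ in expectation. Call $f$ *crowded* if $q_jn(f)>\epsilon$. Let $B''$ consist of the options in $B_a$ that are crowded or lie in $H_c$, and let $B':=B_a\setminus B''$. By (2),
$$D_z(B_a)\le D_z(B')+2\langle z|_{B''},z\rangle\le D_z(B')+3\,wz(B'').$$

Suppose that $f,f'\in B'$. Then neither is crowded. Moreover, either both lie in $N(e)\setminus H_c$ for one marked entry $(a,e)$, or they are neighbors of two distinct marked entries. For non-crowded $f'$, the latter event has probability at most $q_jn(f)\cdot\epsilon$. Since $z(N(f))\le3$ whenever $z_f>0$, we obtain
$$\mathbb E[D_z(B_a)\mid S_a=S]\le T_1+T_2+T_3+T_4,$$
where
$$\begin{aligned}
T_1&:=\sum_{e\in S}q_j(g(e)+\epsilon^2)\sigma_e(c)\,D_z(N(e)\setminus H_c),\\
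T_2&:=3\epsilon\sum_fw_fz_f\,q_jn(f),\\
T_3&:=3\,wz(H_c)\,\mathbf 1[S\ne\emptyset],\\
T_4&:=3\sum_fw_fz_f\min\{1,q_jn(f)\}\,\mathbf 1[q_jn(f)>\epsilon].
\end{aligned}$$
All four terms vanish for $S=\emptyset$. We now take expectations and sum over the agents, recalling that $\alpha_a=\epsilon^2\nu_c/(Lq_j)$.

**First term.** By (4), the total is
$$\epsilon\sum_e(z_e+\epsilon^2\mu_e)\sum_{c\in\mathcal C(e)}\nu_c\sigma_e(c)\,D_z(N(e)\setminus H_c).$$
By Lemma 11, the part with $z_e$ is at most $\epsilon(\frac14+4\epsilon)\,wz(V)$. By (2), (6) and (7), the other part is at most
$$2\epsilon^3\sum_e\mu_e\,wz(N(e))\le2\epsilon^3wz(V).$$

**Second term.** By (14) and (11), the total is $3\epsilon^2\sum_fw_fz_fy_f=O(\epsilon^2)\,wz(V)$.

**Third term.** By (3) and (6),
$$\sum_c\nu_c\,wz(H_c)\le2\sum_f\mu_f\,wz(N(f))\le2\,wz(V).$$
So the total is at most $\frac{6\epsilon}{Lq}wz(V)\le6\epsilon^2wz(V)$.

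**Fourth term.** Let $n\ge0$ be any number. Consecutive values $q_j$ differ by a factor of $\epsilon^2$, so at most one $j$ satisfies $\epsilon<q_jn\le1/\epsilon$. Every $j$ with $q_jn>1/\epsilon$ satisfies $1/q_j<\epsilon n$. Hence
$$\sum_{j=1}^{1/\epsilon}\frac{\min\{1,q_jn\}\,\mathbf 1[q_jn>\epsilon]}{q_j}\le n+\frac1\epsilon\cdot\epsilon n=2n.$$
Neither $\rho_c$ nor $n_{c,S}$ depends on $j$. By (14) and (11), the total is therefore at most $6\epsilon^2\sum_fw_fz_fy_f=O(\epsilon^2)\,wz(V)$.

Inserting the four bounds into (13) completes the proof. ∎

## Appendix B. Proof of Lemma 9

In this appendix, $C_1,C_2,C_3$ depend only on $\epsilon$. For $\varphi:V\to\mathbb R_{\ge0}$, define
$$(M\varphi)(e):=\sum_{f\in N(e)}\mu_f\varphi(f),\qquad\|\varphi\|:=\sum_e\mu_e\varphi(e).$$
The operator $M$ is linear and monotone, and $\|M\varphi\|\le\|\varphi\|$ by (3). Let $\chi$ be the indicator function of $N^*(S_a)$. Again by (3), $\|\chi\|\le2L$.

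Let $X':=(\emptyset,X_{-a})$. A plan determines the functions $g_1,\dots,g_R$ through its marks. We run this computation on $X$ and $X'$ side by side and track the pointwise difference $\Delta:=|g-g'|$, which is initially zero. All agents other than $a$ have the same marks in both plans.

- The loads differ by at most $\Gamma M\Delta$. So after one trimming step, the difference is at most $\Delta+\frac K\epsilon M\Delta$.
- The sets $B_r$ agree outside $N(S_a)$. So after deleting $B_r$ and scaling, the difference is at most $2\Delta+K\chi$.

Computing $g_1,\dots,g_R$ takes $R\Gamma$ trimming steps. By induction, for all $r\le R$,
$$\Delta_r:=|g_r-g'_r|\le C_1(\mathrm{Id}+M)^{R\Gamma}\chi.$$
Put $\varphi:=(\mathrm{Id}+M)^{R\Gamma+1}\chi$. This function depends only on $S_a$, and $\|\varphi\|\le2^{R\Gamma+2}L$.

Consider an entry $(b,f)$ of an agent $b\ne a$ in round $r$. Every score $s_f(c)$ differs between the two plans by at most $\Gamma(M\Delta_r)(f)$. Thus each of $\beta\ln(1+s_f(c))$ and $\ln Z_f$ differs by at most $\beta\Gamma(M\Delta_r)(f)$. The two marking probabilities $m,m'$ of the entry therefore satisfy
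$$|\ln m-\ln m'|\le\epsilon^{-2}\Delta_r(f)+2\beta\Gamma(M\Delta_r)(f).$$
As $m,m'\le\frac12$, the same bound holds for $|\ln(1-m)-\ln(1-m')|$.

Whether $(b,f)$ is clean can differ between the plans only if $\chi(f)=1$. In that case, the log-probability of its second bit changes by at most $\ln(1/\kappa)$. Altogether, the contribution of $(b,f)$ to $\ln F$ changes by at most $C_2\varphi(f)$.

Agent $a$ has at most $2L$ entries. The probability of each of their bits is bounded below by a constant depending only on $\epsilon$. Hence
$$|\ln F(X)-\ln F(X')|\le\Lambda_a(S_a,S_{-a}):=C_3+C_2\sum_{b\ne a}\sum_{f\in S_b}\varphi(f).$$
For fixed $S_a$, (8) bounds the expectation of the right-hand side by
$$C_3+C_2\,\frac Rq\,2^{R\Gamma+2}L.$$
Let $C$ be the maximum of this number, $2L$ and $R/q$. ∎

## Appendix C. Proof of Lemma 10

Let $e\in V_\theta$ with $\theta\in\Theta_t$. Whether $(a,e)$ is an entry of the final plan is decided by the update of $a$ in period $t$. Suppose that this update chooses a state $\xi$ whose pool contains $e$. If $\xi$ is tame, then $\tau_a=\theta$. If, in addition, all earlier agents have blank tickets, then $\theta^*=\theta$ by step 1 of Algorithm 2. So $(a,e)$ can only be missed in one of the following three cases.

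**Case 1: $\theta$ is not open.** By Proposition 3, the plan right after the update has law $\pi$, so its pools are independent. Condition on any value of $S_a$ containing $e$. By (5), $h_a(\theta)\le Cp_\theta/d$. By (8) and (3),
$$\sum_{b\ne a}\mathbb E\,h_b(\theta)=\sum_{b\ne a}\Pr[S_b\cap V_\theta\ne\emptyset]\le C\mu(V_\theta)\le\frac{Cp_\theta}d. \tag{15}$$
By Markov's inequality, $\theta$ fails to be open with conditional probability at most $2AC/d$.

**Case 2: $\bar F_a(\xi)>A$.** Consider the same plan, in which $X_a=\xi$, and the same conditioning. Let $S'$ be drawn from $\rho_a$ conditioned on $S'_{<t}=(S_a)_{<t}$. Jensen's inequality and Lemma 9 give
$$\begin{aligned}
\ln\bar F_a(X_a)&\le\ln F(X)-\mathbb E_{\xi'\sim\hat\rho_a^{\,t}}\ln F(\xi',X_{-a})\\
&\le\Lambda_a(S_a,S_{-a})+\mathbb E_{S'}\Lambda_a(S',S_{-a}).
\end{aligned}$$
The last expression is non-negative, and its expectation over $S_{-a}$ is at most $2C$. By Markov's inequality, this case has conditional probability at most $2C/\ln A$.

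**Case 3: $\xi$ is tame, and an earlier agent has a non-blank ticket.** Condition on the plan at the start of period $t$, and put
$$h_a(e):=\rho_a\big(e\in S\mid S_{<t}=(S_a)_{<t}\big).$$
Some earlier ticket is non-blank with probability at most
$$A\sum_{b\ne a}\sum_{\theta'\in\Theta_t}h_b(\theta').$$
Given all earlier tickets and updates, agent $a$ chooses a tame state containing $e$ with probability at most $Ah_a(e)$, because $G_a\le A\hat\rho_a^{\,t}$ on tame states.

The first bound depends only on $S_{-a}$, and the second only on $S_a$. These are independent, since the plan at the start of the period has law $\pi$. By (15), summed over all types in $\Theta_t$, the first bound has expectation at most $AC/d$. The second has expectation $A\rho_a(e\in S)$. So the probability that $\xi$ contains $e$ and Case 3 occurs is at most $\frac{A^2C}d\rho_a(e\in S)$.

Adding up the three cases proves the lemma. ∎
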